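# Inverse elastic scattering with one type of wave: isotropic media invisible to all pressure waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the scattering of time-harmonic elastic waves by a compactly supported, isotropic inhomogeneity. For obstacles and for inclusions with a sharp interface, the shape is known to be determined by pressure waves alone. We show that the corresponding statement for inhomogeneous media is false. At any given frequency, in two and three dimensions, we construct an infinite-dimensional family of smooth, lossless media which scatter no incident pressure wave. Three of the four blocks of their far-field pattern vanish identically. In three dimensions we characterize all such media by an explicit differential system, and we prove that none exists if any one of the three material parameters is constant.

**Key words.** Inverse elastic scattering, inhomogeneous medium, pressure waves, non-uniqueness, invisibility

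**AMS subject classifications.** 35R30, 74J20, 74J25, 35P25

## 1. Introduction

This paper is concerned with the recovery of an isotropic elastic medium from far-field data at a fixed frequency. The direct problem is to find the scattered displacement from the incident wave, the Lamé parameters $\lambda,\mu$ and the density $\rho$. The inverse problem is to find $\lambda,\mu,\rho$ from the scattered waves. Both the incident and the scattered wave have a pressure part and a shear part, so the data consist of four blocks. In seismic exploration and ultrasonic testing it is common that only pressure waves are generated, and one would like to know whether they suffice.

With complete data much is known. Hähner [8] proved that the density is determined when the Lamé parameters are constant. For the recovery of the Lamé parameters from boundary data we refer to [5, 15] and to the recent work [4]. The support of an inhomogeneity is reconstructed from the far-field operator in [10].

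The question of using only one type of wave was raised for obstacles. It was answered affirmatively by Gintides and Sini [6] in two dimensions and by Hu, Kirsch and Sini [11] for rigid bodies and shear waves in three dimensions. Kar and Sini [12] showed that one type of wave determines the shape of an impenetrable obstacle, and also that of a penetrable one whose coefficients jump across the boundary. These results rest on the presence of an interface. To our knowledge, it has not been decided whether pressure waves of one frequency determine a smoothly varying medium, or even whether they always detect it.

There are reasons to expect that they do. A compactly supported acoustic medium in three dimensions is determined by its far-field pattern at one frequency [3], so it cannot be transparent. Known elastic cloaks leave the class of regular isotropic solids [14]. Moreover, transparency to pressure waves requires several functions of two directions to vanish, while only three coefficients are available.

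We prove that the answer is nevertheless negative.

* For every background and frequency there are smooth isotropic media, arbitrarily close to the background, which scatter no pressure wave (Theorem 4.2). The scattered field vanishes exactly outside the inhomogeneity.
* Consequently, no single block determines a smooth medium. Any collection of blocks that does so must contain both diagonal blocks (Corollary 4.3).
* In three dimensions, the pressure-to-pressure block vanishes if and only if a first-order differential operator maps free pressure waves to the corresponding total fields (Theorem 5.2).
* In three dimensions all three parameters must vary for this to happen (Theorem 5.3).

The construction looks for total fields of the form $a\nabla\phi+b\phi$, where $\phi$ solves the free Helmholtz equation. Weighted potentials of this kind were used by Hook [9] to separate the elastic equations in special inhomogeneous media. Here the potential must solve the unperturbed equation and the medium must return to the background outside a ball. The point is that the resulting overdetermined system has a first integral, which reduces it in the radial case to a regular initial value problem containing one free function.

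Section 2 fixes the notation and gives two auxiliary results. Section 3 formulates the scattering problem and derives the basic identity. The invisible media are constructed in Section 4 and characterized in Section 5. Section 6 contains concluding remarks.

## 2. Preliminaries

Let $d\in\{2,3\}$, $\omega>0$ and $B=\{x\in\mathbb R^d:|x|<R\}$. We write $\|\cdot\|$ for the norm of $L^2(B)$. The dot product on $\mathbb C^d$ is bilinear, and repeated indices are summed.

A *medium* is a triple of real functions $\lambda,\mu,\rho\in C^\infty(\mathbb R^d)$ which satisfy
$$\mu>0,\qquad d\lambda+2\mu>0,\qquad \rho>0,$$
and which equal fixed constants $\lambda_0,\mu_0,\rho_0$ outside $B$. Put $M=\lambda+2\mu$ and $M_0=\lambda_0+2\mu_0$, and note that $M>\mu$. The pressure and shear wavenumbers are
$$k=\omega\sqrt{\rho_0/M_0},\qquad k_s=\omega\sqrt{\rho_0/\mu_0}.$$

For a vector field $u$ let $e_{ij}(u)=\frac12(\partial_ju_i+\partial_iu_j)$ and $\Theta_{ij}(u)=\partial_ju_i-\partial_iu_j$. The Lamé operator is
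$$\mathcal Lu=\nabla(\lambda\operatorname{div}u)+2\operatorname{div}(\mu e(u))+\omega^2\rho u,$$
and $\mathcal L_0$ is the operator of the background. By the product rule,
$$(\mathcal Lu)_i=\partial_i(M\operatorname{div}u)+\partial_j(\mu\Theta_{ij}(u))+2\partial_j\mu\,\partial_iu_j-2\partial_i\mu\operatorname{div}u+\omega^2\rho u_i.\tag{2.1}$$

The next two lemmas are used only in Section 5. The first is a standard Carleman estimate with a convexified linear weight (cf. [13]).

**Lemma 2.1.** *Let $\eta\in\mathbb R^d$ be a unit vector, $\kappa\ge1$, $\tau\ge\kappa\max(1,2R)$, and $\Phi=\tau\,\eta\cdot x+\frac\kappa2(\eta\cdot x)^2$. There is an absolute constant $C_0$ such that every smooth $f$ supported in $\overline B$ satisfies*
$$\sqrt\kappa\,\big(\tau\|e^\Phi f\|+\|e^\Phi\nabla f\|\big)\le C_0\|e^\Phi\Delta f\|,\tag{2.2}$$
$$\tau\|e^\Phi f\|\le2\|e^\Phi\nabla f\|.\tag{2.3}$$

*Proof.* We may take $\eta\cdot x=x_1$. Then $\Phi'=\tau+\kappa x_1$ lies between $\tau/2$ and $3\tau/2$ on $B$. Put $v=e^\Phi f$. We have $e^\Phi\Delta f=Sv+Tv$, where $S=\Delta+\Phi'^2$ is symmetric and $T=-2\Phi'\partial_1-\kappa$ is skew-symmetric. Since $[S,T]=-4\kappa\partial_1^2+4\kappa\Phi'^2$,
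$$\|e^\Phi\Delta f\|^2=\|Sv\|^2+\|Tv\|^2+([S,T]v,v)\ge\|Sv\|^2+\kappa\tau^2\|v\|^2 .$$
Using $\kappa\le\tau^2$, we also get
$$\kappa\|\nabla v\|^2=\kappa\|\Phi'v\|^2-\kappa(Sv,v)\le3\kappa\tau^2\|v\|^2+\|Sv\|^2 .$$
These two inequalities give (2.2). Estimate (2.3) follows from $\int\Phi'e^{2\Phi}|f|^2=-\operatorname{Re}\int e^{2\Phi}\bar f\,\partial_1f$. $\square$

Let $\Sigma=\{\zeta\in\mathbb C^3:\zeta\cdot\zeta=-k^2\}$. This is a connected complex manifold, and $ik\mathbb S^2$ is a totally real submanifold of maximal dimension.

**Lemma 2.2.** *A holomorphic function $f$ on $\Sigma$ with $|f(\zeta)|\le C|\zeta|$ is the restriction of an affine function.*

*Proof.* Write $\zeta=(\zeta',\zeta_3)$ and split $f=f_0(\zeta')+\zeta_3f_1(\zeta')$ into its even and odd parts in $\zeta_3$. The odd part vanishes on $\Sigma\cap\{\zeta_3=0\}$, where $\zeta_3$ can be used as a local coordinate. Hence $f_0$ and $f_1$ are locally bounded, and they are entire by Riemann's extension theorem.

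By Liouville's theorem $f_0$ is affine, and $(k^2+\zeta'\cdot\zeta')f_1=-\zeta_3^2f_1$ is a polynomial of degree at most two. This polynomial vanishes on the zero set of the irreducible quadratic $k^2+\zeta'\cdot\zeta'$, so $f_1$ is constant. $\square$

## 3. Mathematical formulation

The incident field $u^i$ is a plane pressure wave $\nabla e^{ik\theta\cdot x}$ or a plane shear wave $\xi e^{ik_s\theta\cdot x}$, where $\theta,\xi$ are orthogonal real unit vectors. The total field $u=u^i+u^s$ solves
$$\mathcal Lu=0\quad\text{in }\mathbb R^d,\tag{3.1}$$
and $u^s$ satisfies the Kupradze radiation condition.

We use the following standard facts; see [1, 7], and [2] for the unique continuation needed when $\lambda$ and $\mu$ vary. For every entire solution $u^i$ of $\mathcal L_0u^i=0$ the problem has a unique solution. It is smooth, and it depends continuously in $H^1_{\rm loc}$ on $u^i$. With $\hat x=x/|x|$,
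$$u^s(x)=|x|^{-\frac{d-1}2}\Big(e^{ik|x|}u_p^\infty(\hat x)\,\hat x+e^{ik_s|x|}u_s^\infty(\hat x)+O(|x|^{-1})\Big),\qquad u_s^\infty\perp\hat x .$$
The energy flux of $u^s$ through $\partial B$ is a combination, with positive coefficients, of the squared $L^2$ norms of $u^\infty_p$ and $u^\infty_s$. If both patterns vanish, then $u^s=0$ outside $B$ by Rellich's lemma. Finally, define
$$Q(u,v)=\int_B(\lambda-\lambda_0)\operatorname{div}u\operatorname{div}\bar v+2(\mu-\mu_0)e(u):e(\bar v)-\omega^2(\rho-\rho_0)u\cdot\bar v\,dx .$$
Then there are nonzero constants $c_p,c_s$ such that
$$u_p^\infty(\theta)=c_p\,Q(u,\nabla e^{ik\theta\cdot x}),\qquad \xi\cdot u_s^\infty(\theta)=c_s\,Q(u,\xi e^{ik_s\theta\cdot x}).\tag{3.2}$$

For $\alpha,\beta\in\{p,s\}$, the block $F_{\alpha\beta}$ consists of the patterns $u^\infty_\alpha$ for all incident plane waves of type $\beta$. By reciprocity, $F_{sp}=0$ if and only if $F_{ps}=0$. All four blocks vanish for the background. We call a medium *invisible to pressure waves* if $u^s=0$ outside $B$ for every incident plane pressure wave. This is equivalent to $F_{pp}=F_{sp}=F_{ps}=0$.

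The first lemma is a form of the optical theorem.

**Lemma 3.1.** *If $u^i=\nabla e^{ik\theta\cdot x}$ and $u_p^\infty(\theta)=0$, then $u^s=0$ outside $B$.*

*Proof.* Multiply $\mathcal L_0u^s=-(\mathcal L-\mathcal L_0)u$ by $\overline{u^s}$ and integrate over $B$. The imaginary part of the result shows that the flux of $u^s$ is $\operatorname{Im}Q(u,u^s)$. The number $Q(u,u)$ is real, and $Q(u,u^i)=0$ by (3.2). Thus the flux is zero and both far-field patterns vanish. $\square$

Now let $a$ be a smooth function and $b$ a smooth vector field, and set
$$p=M(\nabla a+b),\qquad g=\mu(b-\nabla a),\qquad q=\operatorname{div}b-k^2a,\tag{3.3}$$
$$\Lambda=Mq-\operatorname{div}g+2b\cdot\nabla\mu+\omega^2\rho a.\tag{3.4}$$
Define the vector fields $V,Z$ and the matrix field $K$ by
$$\begin{aligned}
V&=p-g+2a\nabla\mu,\\
K_{ij}&=\partial_ip_j+\partial_jg_i+\mu\Theta_{ij}(b)+2\partial_ia\,\partial_j\mu-2\partial_i\mu\,(\partial_ja+b_j)+\Lambda\delta_{ij},\\
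Z_i&=\partial_i(Mq)-k^2g_i+\partial_j(\mu\Theta_{ij}(b))+2\partial_j\mu\,\partial_ib_j-2q\,\partial_i\mu+\omega^2\rho b_i .
\end{aligned}\tag{3.5}$$

**Lemma 3.2.** *If $\Delta\phi+k^2\phi=0$ in an open set, then in that set*
$$\mathcal L(a\nabla\phi+b\phi)=(D^2\phi)V+K\nabla\phi+Z\phi .\tag{3.6}$$

*Proof.* For $u=a\nabla\phi+b\phi$ we have
$$\begin{aligned}
M\operatorname{div}u&=p\cdot\nabla\phi+Mq\,\phi,\\
\mu\Theta_{ij}(u)&=g_i\partial_j\phi-g_j\partial_i\phi+\mu\Theta_{ij}(b)\phi,\\
\partial_iu_j&=a\,\partial_i\partial_j\phi+\partial_ia\,\partial_j\phi+b_j\partial_i\phi+\phi\,\partial_ib_j .
\end{aligned}$$
Insert these expressions in (2.1), replace $g_i\Delta\phi$ by $-k^2g_i\phi$, and collect the derivatives of $\phi$ of each order. $\square$

## 4. Construction of invisible media

The aim of this section is to solve $V=0$, $K=0$, $Z=0$ with $a=1$ and $b=0$ outside $B$. Radial functions are regarded as functions of $y=|x|^2/2$, and a dot denotes $d/dy$, so that $\nabla f=\dot f\,x$. By Whitney's theorem on even functions, a radial function is smooth on $\mathbb R^d$ exactly when it is a smooth function of $y\ge0$.

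Suppose that $\lambda,\mu,\rho,a$ are radial and $b=\beta(y)x$. Then $p=Px$ and $g=Gx$, where
$$P=M(\dot a+\beta),\qquad G=\mu(\beta-\dot a),\qquad q=d\beta+2y\dot\beta-k^2a.\tag{4.1}$$
The following lemma replaces the equation $Z=0$ by a first integral.

**Lemma 4.1.** *Assume that*
$$G-P=2a\dot\mu,\qquad \dot P+\dot G=2\beta\dot\mu,\tag{4.2}$$
$$\omega^2\rho a=(d-1)G-P-2y\dot P-Mq.\tag{4.3}$$
*Then $V=0$, $K=0$ and $aZ=\nabla I$, where $I=aMq-b\cdot p$.*

*Proof.* The first equation in (4.2) says that $V=0$. Since $\Theta(b)=0$, the definitions (3.4) and (3.5) give
$$K_{ij}=(P+G+\Lambda)\delta_{ij}+(\dot P+\dot G-2\beta\dot\mu)x_ix_j,$$
$$\Lambda=Mq-dG-2y\dot G+4y\beta\dot\mu+\omega^2\rho a .$$
The second equation in (4.2) removes the term in $x_ix_j$. Together with (4.3) it also yields $\Lambda=-P-G$. Hence $K=0$.

Next, $Z=zx$ with
$$\begin{aligned}z&=\frac{d}{dy}(Mq)-k^2G+2\dot\mu(\beta+2y\dot\beta-q)+\omega^2\rho\beta\\&=\frac{d}{dy}(Mq)-k^2P-2(d-1)\beta\dot\mu+\omega^2\rho\beta .\end{aligned}$$
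Multiply by $a$, and use $2a\dot\mu=G-P$ and (4.3). The terms containing $G$ cancel, which leaves
$$az=a\frac{d}{dy}(Mq)-\beta Mq+P(d\beta-k^2a)-2\beta P-2y\beta\dot P .$$
By (4.1),
$$P(d\beta-k^2a)=P(q-2y\dot\beta)=Mq(\dot a+\beta)-2y\dot\beta P .$$
Therefore $az=\frac{d}{dy}(aMq-2y\beta P)=\dot I$. $\square$

We can now prove the main result. Put $\gamma=2M_0\mu_0/(M_0-\mu_0)$.

**Theorem 4.2.** *Let $h\in C_c^\infty(B)$ be real and radial. There are $\varepsilon_0>0$ and radial media $(\lambda_\varepsilon,\mu_\varepsilon,\rho_\varepsilon)$, $|\varepsilon|<\varepsilon_0$, with the following properties.*

*(1) There is a smooth function $a_\varepsilon>0$, equal to $1$ outside $B$, such that*
$$u=a_\varepsilon(\nabla\phi+\varepsilon\phi\nabla h)\tag{4.4}$$
*solves $\mathcal Lu=0$ wherever $\Delta\phi+k^2\phi=0$. In particular, the medium is invisible to pressure waves.*

*(2) In every $C^m$ norm,*
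$$\begin{aligned}
\lambda_\varepsilon&=\lambda_0+\varepsilon M_0(2h+k^{-2}\Delta h)+O(\varepsilon^2),\\
\mu_\varepsilon&=\mu_0+\varepsilon\gamma h+O(\varepsilon^2),\\
\rho_\varepsilon&=\rho_0+\varepsilon\gamma\omega^{-2}(\Delta+k^2+k_s^2)h+O(\varepsilon^2).
\end{aligned}\tag{4.5}$$

*(3) Different functions $\varepsilon h$ give different media. If $\int h\neq0$, then $F_{ss}\ne0$ for all sufficiently small $\varepsilon\ne0$.*

*Proof.* (1) For small $\varepsilon$ the function
$$m=\frac{k^2M_0}{k^2-\varepsilon\Delta h+\varepsilon^2|\nabla h|^2}$$
is smooth, positive and radial. We use the abbreviations
$$M=\frac{m}{a^2},\qquad \beta=\varepsilon a\dot h,\tag{4.6}$$
and consider the following system for $(a,\mu,W)$ on $0\le y\le R^2/2$:
$$\dot a=\frac{2W-(M+\mu)\beta}{M-\mu},\qquad
\dot\mu=\frac{2M\mu\beta-(M+\mu)W}{a(M-\mu)},\qquad
\dot W=\beta\dot\mu .\tag{4.7}$$
We prescribe $(a,\mu,W)=(1,\mu_0,0)$ at $y=R^2/2$.

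After the second equation is inserted in the third, the right-hand sides are smooth in $(y,\varepsilon,a,\mu,W)$ near $[0,R^2/2]\times\{(0,1,\mu_0,0)\}$. In particular, $y=0$ is not a singular point. For $\varepsilon=0$ the solution is constant. For small $\varepsilon$ the solution therefore exists on the whole interval and is smooth in $(y,\varepsilon)$. It equals $(1,\mu_0,0)$ near $y=R^2/2$, where $h$ vanishes, and we extend it by these values.

Define $\lambda=M-2\mu$, and define $\rho$ by (4.3). Outside $B$ we have $M=M_0$, $P=G=0$ and $q=-k^2$, so $\lambda=\lambda_0$ and $\rho=\rho_0$ there. The three coefficients are smooth in $(x,\varepsilon)$ and equal the background at $\varepsilon=0$. Thus they form a medium when $\varepsilon$ is small.

The first equation in (4.7) states that $P+G=2W$. Given the first, the second states that $a\dot\mu=G-W$. With the third equation, this proves (4.2). Moreover $b=\beta x=\varepsilon a\nabla h$, and so by (4.6)
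$$I=M\big(aq-b\cdot(\nabla a+b)\big)=-Ma^2\big(k^2-\varepsilon\Delta h+\varepsilon^2|\nabla h|^2\big)=-k^2M_0 .$$
Since $I$ is constant and $a>0$, Lemma 4.1 gives $V=0$, $K=0$ and $Z=0$. By Lemma 3.2, the field (4.4) solves $\mathcal Lu=0$.

For $\phi=e^{ik\theta\cdot x}$, the difference $u-\nabla\phi$ vanishes outside $B$ and hence satisfies the radiation condition. By uniqueness it is the scattered field.

(2) From (4.7) we have $W=O(\varepsilon^2)$. Integrating the first two equations gives
$$a=1-\varepsilon\frac{M_0+\mu_0}{M_0-\mu_0}h+O(\varepsilon^2),\qquad \mu=\mu_0+\varepsilon\gamma h+O(\varepsilon^2).$$
The expansion of $\lambda=m/a^2-2\mu$ follows. Up to errors of order $\varepsilon^2$, we have $G=-P=\varepsilon\gamma\dot h$, and the value of $I$ gives $Mq=-k^2M_0/a$. Thus (4.3) becomes
$$\omega^2\rho=\varepsilon\gamma\Delta h+k^2M_0a^{-2}+O(\varepsilon^2).$$
Since $k^2M_0=k_s^2\mu_0=\omega^2\rho_0$, this is the last formula in (4.5).

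(3) The medium determines its total fields. By (4.4) it therefore determines $a_\varepsilon$ and $\varepsilon\nabla h$, and hence $\varepsilon h$.

Now take $u^i=\xi e^{ik_s\theta\cdot x}$. The Neumann series for the Lippmann–Schwinger equation gives $u=u^i+O(\varepsilon)$ in $H^1(B)$. By (4.5),
$$Q(u,u^i)=\varepsilon\gamma\int_B\big(k_s^2h-(\Delta+k^2+k_s^2)h\big)dx+O(\varepsilon^2)=-\varepsilon\gamma k^2\int_Bh\,dx+O(\varepsilon^2).$$
The last assertion follows from (3.2). $\square$

**Corollary 4.3.** *No single block of the far-field pattern determines the medium, even among radial media arbitrarily close to the background. A collection of blocks which determines every medium must contain both $F_{pp}$ and $F_{ss}$.*

*Proof.* The media of Theorem 4.2 have the same blocks $F_{pp},F_{sp},F_{ps}$ as the background. If instead only $\lambda$ is perturbed, then every plane shear wave solves (3.1), because it is divergence free. Such a medium has the same blocks $F_{ss},F_{ps},F_{sp}$ as the background. $\square$

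**Remark 4.4.** Formula (4.4) is local. Hence the media are also invisible to pressure point sources placed outside $\overline B$, and near-field measurements do not help. For the same reason, several of them can be placed in disjoint balls, which gives non-radial examples.

Non-uniqueness also occurs for nonzero data. Let a medium differ from the background only in $\lambda$. Its total fields for pressure incidence are $\nabla\phi$, where $\phi$ solves the acoustic scattering problem $M\Delta\phi+\omega^2\rho_0\phi=0$. Inserting a medium of Theorem 4.2 in any ball on which $\lambda=\lambda_0$ leaves these fields unchanged outside that ball.

## 5. Characterization of invisible media

Throughout this section $d=3$, and no symmetry or smallness is assumed. We first show that the form of the total field used above is forced by invisibility. We need the familiar reduction of the Lamé system to one with diagonal principal part (cf. [2]).

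**Lemma 5.1.** *If $\mathcal Lu=0$, then $U=(u,\operatorname{div}u,\Theta(u))$ satisfies $|\Delta U|\le C(|U|+|\nabla U|)$ in $B$, where $C$ depends only on the medium and $\omega$.*

*Proof.* The identity $\Delta u_i=\partial_i\operatorname{div}u+\partial_j\Theta_{ij}(u)$ gives the bound for $\Delta u$. The divergence of (2.1) has the form
$$M\Delta\operatorname{div}u+2\nabla\mu\cdot\Delta u+O(|U|+|\nabla U|)=0,$$
which gives the bound for $\Delta\operatorname{div}u$. When $\Theta$ is applied to (2.1), the gradient term drops out and the second derivatives of $u$ coming from $2\partial_j\mu\,\partial_iu_j$ cancel. What remains is $\mu\Delta\Theta(u)+O(|U|+|\nabla U|)=0$. $\square$

**Theorem 5.2.** *For a medium in $\mathbb R^3$ the following statements are equivalent.*

*(1) The forward amplitude $u_p^\infty(\theta)$ of the incident wave $\nabla e^{ik\theta\cdot x}$ vanishes for all $\theta$ in a nonempty open subset of $\mathbb S^2$.*

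*(2) $F_{pp}=0$.*

*(3) The medium is invisible to pressure waves.*

*(4) There are a real smooth function $a$ and a real smooth vector field $b$, with $a=1$ and $b=0$ outside $B$, for which $V$, $K$ and $Z$ in (3.5) vanish.*

*In this case the total field of the incident wave $\nabla\phi$ is $a\nabla\phi+b\phi$.*

*Proof.* Lemma 3.2 shows that (4) implies (3) and the final assertion. Clearly (3) implies (2), and (2) implies (1). It remains to deduce (4) from (1).

For $\zeta\in\Sigma$ let $u_\zeta=u^i_\zeta+u^s_\zeta$ be the total field for $u_\zeta^i=\zeta e^{\zeta\cdot x}$. It is holomorphic in $\zeta$. By Lemma 3.1, $u^s_\zeta$ vanishes outside $B$ for $\zeta$ in an open subset of $ik\mathbb S^2$. By the identity theorem it does so for every $\zeta\in\Sigma$.

We next bound the growth in $\zeta$. Write $U=U^i+U^s$ for the vector of Lemma 5.1. Then $U^i=(\zeta,-k^2,0)e^{\zeta\cdot x}$ and $\Delta U^i=-k^2U^i$. Hence
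$$|\Delta U^s|\le C\big(|U^s|+|\nabla U^s|+|\zeta|^2|e^{\zeta\cdot x}|\big)\quad\text{in }B .$$
Write $-\operatorname{Re}\zeta=\tau\eta$ with $\tau\ge0$ and $|\eta|=1$, so that $|\zeta|^2=2\tau^2+k^2$. Since $U^s$ is supported in $\overline B$, we may apply (2.2) to it when $\tau$ is large. We fix $\kappa$ so large that the terms with $U^s$ and $\nabla U^s$ are absorbed. The ratio $e^\Phi/|e^{-\zeta\cdot x}|$ is then bounded above and below on $B$, and we obtain
$$\|e^{-\zeta\cdot x}U^s\|\le C|\zeta| .\tag{5.1}$$
On the remaining compact part of $\Sigma$ this bound holds by continuity.

Apply Lemma 2.2 to the pairings of $e^{-\zeta\cdot x}u^s_\zeta$ with elements of $L^2(B)^3$. It follows that
$$u_\zeta(x)=\big(A(x)\zeta+b(x)\big)e^{\zeta\cdot x},\tag{5.2}$$
where $A$ is the identity matrix and $b=0$ outside $B$. Evaluation at four affinely independent points of $\Sigma$ shows that $A$ and $b$ are smooth. The field $\overline{u^s_\zeta}$ has compact support, so it satisfies the radiation condition. Thus $\overline{u_\zeta}=u_{\bar\zeta}$, and $A$ and $b$ are real.

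We claim that $A$ is scalar. By (5.2),
$$e^{-\zeta\cdot x}\Theta_{ij}(u_\zeta)=(A\zeta)_i\zeta_j-(A\zeta)_j\zeta_i+O(|\zeta|),$$
and by (5.1) the left-hand side is $O(|\zeta|)$ in $L^2(B)$. Let $\eta_1,\eta_2$ be real orthonormal vectors and take $\zeta=\tau\eta_1+i\sqrt{\tau^2+k^2}\,\eta_2$. Dividing by $\tau^2$ and letting $\tau\to\infty$, we find that $\eta_1+i\eta_2$ is an eigenvector of $A(x)$ for every $x$. So the cone $\{\zeta\cdot\zeta=0\}\subset\mathbb C^3$ lies in the union of the eigenspaces of $A(x)$. This cone is not contained in a finite union of proper subspaces. Hence $A(x)$ is a multiple $a(x)$ of the identity.

Finally, Lemma 3.2 gives $(\zeta\cdot V)\zeta+K\zeta+Z=0$ for all $\zeta\in\Sigma$. The same limit shows that $(\eta_1+i\eta_2)\cdot V=0$ for all orthonormal pairs, so $V=0$. Since $\Sigma$ lies in no affine hyperplane, also $K=0$ and $Z=0$. $\square$

All three parameters vary in (4.5). Our last result shows that this cannot be avoided.

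**Theorem 5.3.** *Suppose that a medium in $\mathbb R^3$ has $F_{pp}=0$ and that at least one of $\lambda,\mu,\rho$ is constant. Then it is the background medium.*

*Proof.* Let $a,b$ be as in Theorem 5.2, and put $w=(p+g)/2$, $\sigma=-\Lambda/2$ and $\Pi=Mq$. The smooth function
$$Y=(\mu-\mu_0,\ \nabla\mu,\ a-1,\ w,\ \sigma,\ \Pi+k^2M_0)$$
vanishes outside $B$. We write $f\equiv f'$ if the components of $f-f'$ are linear combinations of those of $Y$ with smooth coefficients. We shall show that $Y=0$.

Since $V=0$, we have $p=w-a\nabla\mu$ and $g=w+a\nabla\mu$. By (3.3),
$$2b=\Big(\frac1\mu+\frac1M\Big)w+a\Big(\frac1\mu-\frac1M\Big)\nabla\mu,\qquad 2\nabla a=\frac pM-\frac g\mu .\tag{5.3}$$
Hence $p,g,b,\nabla a\equiv0$. The symmetric and antisymmetric parts of $K=0$ read
$$e_{ij}(w)=\sigma\delta_{ij}+\tfrac12(b_j\partial_i\mu+b_i\partial_j\mu),\qquad
\mu\Theta_{ij}(b)=M^{-1}(p_j\partial_i\mu-p_i\partial_j\mu).\tag{5.4}$$
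Also $w=\mu b-\nabla(\mu a)$, so $\Theta(w)=\Theta(\mu b)$. It follows that
$$\partial_iw_j=\sigma\delta_{ij}+N_{ij},$$
where each $N_{ij}$ is a combination of the components of $\nabla\mu$ with smooth coefficients. For $i\ne j$, and without summation, equality of mixed derivatives gives $\partial_i\sigma=\partial_jN_{ij}-\partial_iN_{jj}$. The equation $Z=0$, together with (5.4), bounds $|\nabla\Pi|$ by $C(|Y|+|D^2\mu|)$. Altogether,
$$|\nabla Y|\le C(|Y|+|D^2\mu|).\tag{5.5}$$

We now use the hypothesis to prove that
$$a\Delta\mu\equiv0 .\tag{5.6}$$
This is trivial if $\mu$ is constant. If $\rho$ is constant, then $\omega^2\rho=k^2M_0$, and (3.4) gives
$$\operatorname{div}g=(\Pi+k^2M_0)+k^2M_0(a-1)+2b\cdot\nabla\mu+2\sigma\equiv0 .$$
Since $\operatorname{div}g=\operatorname{div}w+\nabla a\cdot\nabla\mu+a\Delta\mu$ and $\operatorname{div}w\equiv0$, we get (5.6). If $\lambda$ is constant, then
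$$M\operatorname{div}b=(\Pi+k^2M_0)+k^2M(a-1)+2k^2(\mu-\mu_0)\equiv0 .$$
By (5.3), $2\operatorname{div}b\equiv a(\mu^{-1}-M^{-1})\Delta\mu$. As $M>\mu$, (5.6) follows in this case too.

Suppose that $Y$ is not identically zero, and let $t$ be the maximum of $x_1$ on its support. Then $a=1$ for $x_1\ge t$, so there is $\delta>0$ with $a\ge1/2$ for $x_1\ge t-2\delta$. In this half-space we divide (5.6) by $a$, differentiate and use (5.5). The result is
$$|\Delta\nabla\mu|\le C(|Y|+|D^2\mu|).\tag{5.7}$$
Choose a smooth $\chi(x_1)$ which equals $0$ for $x_1\le t-2\delta$ and $1$ for $x_1\ge t-\delta$. With $\eta\cdot x=x_1$, apply (2.2) to $\chi\nabla\mu$ and (2.3) to $\chi Y$. By (5.5) and (5.7),
$$\tau\|e^\Phi\chi Y\|+\sqrt\kappa\,\|e^\Phi\chi D^2\mu\|\le C\big(\|e^\Phi\chi Y\|+\|e^\Phi\chi D^2\mu\|\big)+C_\kappa e^{\tau(t-\delta)} .$$
The last term accounts for the derivatives of $\chi$. The constant $C$ is independent of $\kappa$ and $\tau$, and $C_\kappa$ is independent of $\tau$. Fix $\kappa>\max(1,C^2)$ and let $\tau\to\infty$. We conclude that $Y=0$ for $x_1>t-\delta$, contrary to the choice of $t$.

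Thus $Y=0$. Then $\mu=\mu_0$, $a=1$ and $b=0$. The identity $\Pi=-k^2M_0$ now gives $M=M_0$, and $\Lambda=0$ gives $\rho=\rho_0$. $\square$

## 6. Conclusions

We have shown that pressure waves of one frequency do not determine a smooth isotropic elastic medium and may fail to detect it altogether. The known uniqueness results with one type of wave therefore do not extend from interfaces to general media. The same limitation applies to every sampling or factorization method which uses only incident pressure waves. In three dimensions, invisibility always comes from a first-order differential operator and requires all three parameters to vary.

Two related questions are not settled here. Theorem 5.3 compares a medium only with the background, so it does not say whether $F_{pp}$ distinguishes two arbitrary densities when the Lamé parameters are known. We also do not know whether the system in Theorem 5.2 has solutions which are not locally radial.

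## References

[1] C. J. S. Alves and R. Kress, On the far-field operator in elastic obstacle scattering, *IMA J. Appl. Math.* **67** (2002), 1–21.

[2] D. D. Ang, M. Ikehata, D. D. Trong and M. Yamamoto, Unique continuation for a stationary isotropic Lamé system with variable coefficients, *Comm. Partial Differential Equations* **23** (1998), 371–385.

[3] D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, 3rd ed., Springer, 2013.

[4] H. Diao, Y. Dong, U. Durdiev and W. Zhou, Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity with rough coefficients, arXiv:2611.07642.

[5] G. Eskin and J. Ralston, On the inverse boundary value problem for linear isotropic elasticity, *Inverse Problems* **18** (2002), 907–921.

[6] D. Gintides and M. Sini, Identification of obstacles using only the scattered P-waves or only the scattered S-waves, *Inverse Probl. Imaging* **6** (2012), 39–55.

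[7] P. Hähner, *On Acoustic, Electromagnetic, and Elastic Scattering Problems in Inhomogeneous Media*, Habilitation thesis, Göttingen, 1998.

[8] P. Hähner, A uniqueness theorem in inverse scattering of elastic waves, *IMA J. Appl. Math.* **51** (1993), 201–215.

[9] J. F. Hook, Separation of the vector wave equation of elasticity for certain types of inhomogeneous, isotropic media, *J. Acoust. Soc. Amer.* **33** (1961), 302–313.

[10] B. Harrach and J. Xiang, The monotonicity method for the inverse elastic scattering on unbounded domains, arXiv:2602.04453.

[11] G. Hu, A. Kirsch and M. Sini, Some inverse problems arising from elastic scattering by rigid obstacles, *Inverse Problems* **29** (2013), 015009.

[12] M. Kar and M. Sini, On the inverse elastic scattering by interfaces using one type of scattered waves, *J. Elasticity* **118** (2015), 15–38.

[13] C. E. Kenig, J. Sjöstrand and G. Uhlmann, The Calderón problem with partial data, *Ann. of Math.* **165** (2007), 567–591.

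[14] G. W. Milton, M. Briane and J. R. Willis, On cloaking for elasticity and physical equations with a transformation invariant form, *New J. Phys.* **8** (2006), 248.

[15] G. Nakamura and G. Uhlmann, Global uniqueness for an inverse boundary problem arising in elasticity, *Invent. Math.* **118** (1994), 457–474; erratum, **152** (2003), 205–207.
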